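\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rn}{{\mathbb{R}^N}}
\newcommand{\OT}{{\Omega_T}}
\newcommand{\iOT}{\int_{\Omega_T}}
\newcommand{\iO}{\int_{\Omega}}
\newcommand{\VTM}{V_T^M(\Omega)}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\mto}{\xrightarrow{M}}
\newcommand{\Mss}{(M_j^\delta)^{**}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\title{A short proof of well-posedness for parabolic equations\\
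with $L^1$-data in non-reflexive and anisotropic\\ Musielak--Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle\sloppy

\begin{abstract}
We give a short proof of the theorem of Chlebicka, Gwiazda and
Zatorska-Goldstein that the equation
\[\partial_t u-\dv A(x,\nabla u)=f\in L^1(\OT)\]
with an integrable initial datum has exactly one renormalized solution on a
bounded Lipschitz domain. The field $A$ is merely monotone. It is controlled by
an anisotropic $N$-function with log-H\"older-type dependence on $x$ and no
doubling property. The solution is obtained in one passage to the limit from
problems posed in $H^1_0$. A single chain rule, stable under small errors in the
equation, gives the a priori estimates, the renormalized formulation, the energy
identity and uniqueness. Weak $L^1$-convergence of the energy densities is not
needed, and neither are the Landes regularization, Young measures or the biting
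lemma.
\end{abstract}

\section{Introduction}

The purpose of this paper is to prove the main theorem of~\cite{CGZ} by
elementary means and under its original hypotheses. Thus the operator need not be
strictly monotone, the modular function $M$ may depend on the position and on the
direction of the gradient, and the $\Delta_2$-condition may fail for both $M$ and
its conjugate $M^*$.

Let $\Omega\subset\rn$, $N>1$, be a bounded Lipschitz domain, $0<T<\infty$ and
$\OT=(0,T)\times\Omega$. The problem in question is
\begin{equation}\label{problem}
\left\{\begin{array}{ll}
\partial_t u-\dv A(x,\nabla u)=f&\text{in }\OT,\\
u=0&\text{on }(0,T)\times\partial\Omega,\\
u(0,\cdot)=u_0&\text{in }\Omega,
\end{array}\right.
\end{equation}
and its energy space is
\[\VTM=\{v\in L^1(0,T;W^{1,1}_0(\Omega)):\ \nabla v\in L_M\}.\]
Here $M$ is an $N$-function (Definition~\ref{def:N}) and $L_M$ is the
Musielak--Orlicz space recalled in Section~\ref{sec:prel}. The hypotheses on
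$A:\Omega\times\rn\to\rn$, for a.e.\ $x$ and all $\xi,\eta\in\rn$, are as follows.
\begin{itemize}
\item[(A1)] $A$ is measurable in $x$ and continuous in $\xi$.
\item[(A2)] $A(x,\xi)\cdot\xi\ge c_A\big(M(x,\xi)+M^*(x,A(x,\xi))\big)$ with a
constant $c_A\in(0,1]$.
\item[(A3)] $(A(x,\xi)-A(x,\eta))\cdot(\xi-\eta)\ge0$.
\end{itemize}
The dependence of $M$ on $x$ is restricted by the following condition.
\begin{itemize}
\item[(M)] $M(\cdot,\xi)\in L^1(\Omega)$ for each $\xi$, and there are
$a,c,\delta_0>0$ with the following property. For $\delta<\delta_0$ the set
$\Omega$ is covered by finitely many non-overlapping closed cubes $Q_j^\delta$ of
edge $2\delta$ such that
\begin{equation}\label{M}
M(x,\xi)\le c\Big(1+|\xi|^{-\frac{a}{\log(3\delta\sqrt N)}}\Big)\Mss(\xi)
\qquad\text{for }x\in Q_j^\delta\cap\Omega,\ \xi\in\rn.
\end{equation}
Here $\Mss$ is the greatest convex minorant of
$M_j^\delta=\inf_{y\in\widetilde Q_j^\delta\cap\Omega}M(y,\cdot)$, and
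$\widetilde Q_j^\delta$ is $Q_j^\delta$ dilated by the factor $2$ about its centre.
\end{itemize}

Let $T_k(s)=\max\{-k,\min\{s,k\}\}$. If $T_k(u)\in L^1(0,T;W^{1,1}_0(\Omega))$ for
all $k$, then $\nabla u$ denotes the field equal to $\nabla T_k(u)$ on
$\{|u|<k\}$. Throughout the paper, $H(s)=\int_0^sh$ is the primitive of the
function currently denoted by $h$. A \emph{renormalized solution}
to~\eqref{problem} is a function $u$ with three properties.
\begin{itemize}
\item[(R1)] $u\in L^1(\OT)$, and $T_k(u)\in\VTM$, $A(x,\nabla T_k(u))\in L_{M^*}$
for all $k>0$.
\item[(R2)] The identity
\[-\iOT(H(u)-H(u_0))\,\partial_t\vp+\iOT A(x,\nabla u)\cdot\nabla(h(u)\vp)
=\iOT fh(u)\vp\]
holds whenever $h\in C^1_c(\R)$, $\vp\in\VTM\cap L^\infty(0,T;L^2(\Omega))$,
$\partial_t\vp\in L^\infty(\OT)$, and $\vp(\cdot,x)$ is compactly supported in
$[0,T)$ for a.e.\ $x$.
\item[(R3)] $\displaystyle\lim_{l\to\infty}\int_{\{l<|u|<l+1\}}
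A(x,\nabla u)\cdot\nabla u=0$.
\end{itemize}

\begin{theo}[{\cite[Theorem~1.1]{CGZ}}]\label{theo:main}
Assume (A1)--(A3) and (M). For every $f\in L^1(\OT)$ and $u_0\in L^1(\Omega)$,
problem~\eqref{problem} has exactly one renormalized solution.
\end{theo}

\begin{rem}
The statement in~\cite{CGZ} also contains the words ``$u\in\VTM$''. They have to
be read as in (R1), that is, for the truncations of $u$, and they are absent from
the sequel~\cite{CGZ2}. For $u$ itself the inclusion can fail. Take
$A(x,\xi)=\xi$, $M(x,\xi)=|\xi|^2/2$ and $f=0$, so that
$\VTM=L^2(0,T;H^1_0(\Omega))$. If a renormalized solution lies in this space, then
(R2) with the cut-offs $h=\psi_l$ of~\eqref{psi}, together with (R3), shows as
$l\to\infty$ that it is a weak solution of the heat equation with datum $u_0$.
Hence $u\in C([0,T];L^2(\Omega))$, which forces $u_0\in L^2(\Omega)$.
\end{rem}

\subsubsection*{State of art}

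Renormalized solutions originate in the work of DiPerna and Lions~\cite{DL}. For
parabolic equations with power growth and $L^1$-data we refer to Blanchard and
Murat~\cite{BM} and to~\cite{BMR}. Musielak--Orlicz spaces were treated
in~\cite{GWWZ} under a growth restriction, which~\cite{CGZ} replaced by (M).

The proof in~\cite{CGZ} starts from an existence theorem in an auxiliary
Orlicz--Sobolev space. A first limit and a monotonicity argument solve the problem
with bounded data. A second limit reaches $L^1$-data, with the help of the Landes
regularization and another monotonicity argument. Finally, Young measures and the
biting lemma give weak $L^1$-convergence of the truncated energy densities, from
which (R2) and (R3) follow. The extension to time-dependent $M$ in~\cite{CGZ2}
keeps this scheme. Li and Zhang~\cite{LZ} give a more direct proof for isotropic
$M$ and strictly monotone $A$, under an additional structural condition on $M$.
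They too solve the problem with regular data first, and then prove convergence of
the gradients and of the truncated energy densities.

Closest in spirit to our argument is the work of Petitta, Ponce and
Porretta~\cite{PPP}, see also~\cite{PP} and the elliptic theory in~\cite{DMOP}.
They describe a renormalized solution by requiring that its truncations solve the
equation up to measures of small mass, and so avoid strong convergence of
truncations. We borrow this idea. Their operators have power growth and are
strictly monotone, and the flux is identified through a.e.\ convergence of
gradients, a tool that (A3) does not provide.

\subsubsection*{Approximation in Musielak--Orlicz spaces}

Without the $\Delta_2$-condition, smooth functions can be expected to be dense only
in the modular sense, as in the theorem of Gossez~\cite{Gossez}. We prove the
density result that we need (Theorem~\ref{theo:approx}). Its mechanism, Jensen's
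inequality for $\Mss$, is that of~\cite{GSZ,CGZ}. For bounded
functions~\eqref{M} matters only when $|\xi|\le C/\delta$, as observed by
Bul\'\i\v cek, Gwiazda and Skrzeczkowski~\cite{BGS}. We use off-centre mollifiers
and keep the estimate pointwise, so that star-shaped decompositions, dilations and
simple functions do not appear.

\subsubsection*{Our approach}

The troublesome term in (R2) is $h'(u)A(x,\nabla u)\cdot\nabla u\,\vp$. We obtain
(R2) without passing to the limit in it. The approximate equations are renormalized
only by cut-offs at a high level $l$, for which this term is small in $L^1$, and
we simply keep it as an error. Weak $L^1$-convergence handles all other terms and
produces a limit $u$ with an unidentified flux $\sigma$.

We then renormalize the \emph{limit} equation by an arbitrary $h$.
Lemma~\ref{lem:chain} says that this multiplies the error by at most
$\|h\|_\infty$, so the error disappears as $l\to\infty$. The result is (R2) with
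the flux $\sigma$, together with an exact energy identity. That identity is
precisely what Minty's trick needs to give $\sigma=A(x,\nabla u)$.

Since two approximate solutions are never compared, the operator and the data can
be regularized simultaneously, and no existence theory in Orlicz spaces is needed.
We use the Yosida approximation with added viscosity; see~\cite{BMM} for related
Lipschitz approximations of monotone graphs. Uniqueness follows from
Lemma~\ref{lem:chain} by the truncation argument of~\cite{BM,BMR}. Beyond basic
measure theory and Sobolev calculus, we rely only on the three classical results in
Theorem~\ref{theo:classical}, none of which involves Orlicz spaces.

The tools are stated in Section~\ref{sec:prel} and proved in the appendices.
Section~\ref{sec:constr} constructs the solution and Section~\ref{sec:main}
concludes.

\section{Preliminaries}\label{sec:prel}

Conditions (A1)--(A3) and (M) are in force from now on. We omit $dx\,dt$ in
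integrals. The parameters $\delta$ and $\tau$ tend to zero along sequences.

\subsubsection*{Classes of functions}

The space $L_M$ consists of the measurable $Z:\OT\to\rn$ such that
$M(x,Z/\lambda)\in L^1(\OT)$ for some $\lambda>0$, and $L_{M^*}$ is defined
likewise. Modular convergence $Z_j\mto Z$ means that $Z_j\to Z$ in $L^1$ and that
$\{M(x,Z_j/\lambda)\}_j$ is uniformly integrable for some $\lambda>0$. Our test
functions come from
\[\cD=C_c^\infty([0,T)\times\Omega),\qquad
\cT=\{\vp\in\VTM:\ \partial_t\vp\in L^\infty(\OT),\ \vp(T,\cdot)=0\}.\]
Elements of $\cT$ are bounded. The class of test functions in (R2) contains $\cD$
and is contained in~$\cT$.

\subsubsection*{Auxiliary functions}

Fix a nonincreasing $\psi\in C^\infty(\R)$ with $\psi=1$ on $(-\infty,0]$, $\psi=0$
on $[1,\infty)$ and $|\psi'|\le2$. For integers $l\ge0$ put
\begin{equation}\label{psi}
\psi_l(s)=\psi(|s|-l),\qquad S_l(s)=\int_0^s\psi_l .
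\end{equation}
The function $S_l$ is odd and nondecreasing, equals the identity on $[-l,l]$, and
satisfies $|S_l(s)|\le\min\{|s|,l+1\}$.

\subsubsection*{Approximation}

The following density result is proved in Appendix~\ref{app:approx}.

\begin{theo}\label{theo:approx}
For every $\vp\in\cT$ there are $\vp_\delta\in\cD$ with
$\|\vp_\delta\|_\infty\le\|\vp\|_\infty$ and
$\|\partial_t\vp_\delta\|_\infty\le\|\partial_t\vp\|_\infty$, such that
$\vp_\delta\to\vp$ and $\partial_t\vp_\delta\to\partial_t\vp$ in $L^1(\OT)$, and
$\nabla\vp_\delta\mto\nabla\vp$.
\end{theo}

\subsubsection*{Weak renormalized formulation}

\begin{defi}\label{def:defect}
Let $w\in\VTM$, $w_0\in L^1(\Omega)$, $F\in L_{M^*}$, $g\in L^1(\OT)$ and
$\ve\ge0$. We say that $(w,w_0,F,g)$ has \emph{defect at most $\ve$} if
\begin{equation}\label{defect}
\Big|\iOT\big[-(w-w_0)\,\partial_t\vp+F\cdot\nabla\vp-g\vp\big]\Big|
\le\ve\|\vp\|_\infty\qquad\text{for all }\vp\in\cD.
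\end{equation}
\end{defi}

Defect zero is the weak form of $\partial_tw-\dv F=g$, $w(0)=w_0$. The next lemma,
proved in Appendix~\ref{app:chain}, is the main tool of the paper.

\begin{lem}[Chain rule]\label{lem:chain}
Let $(w,w_0,F,g)$ have defect at most $\ve$, and let $h\in C^1(\R)$ have a
compactly supported derivative. Suppose that either $\vp\in\cT$, or $h(0)=0$ and
$\vp$ is a Lipschitz function of $t$ alone with $\vp(T)=0$. Then
\begin{equation}\label{chain}
\Big|\iOT\big[-(H(w)-H(w_0))\,\partial_t\vp+F\cdot\nabla(h(w)\vp)-g\,h(w)\vp\big]\Big|
\le\ve\|h\|_\infty\|\vp\|_\infty .
\end{equation}
\end{lem}

\subsubsection*{Comparison principle}

In Appendix~\ref{app:comp} we apply the chain rule to a difference of truncations
and obtain the following.

\begin{prop}\label{prop:comp}
Let $u$ and $v$ be renormalized solutions with integrable data $(f,u_0)$ and
$(g,v_0)$, respectively. If $f\le g$ and $u_0\le v_0$ a.e., then $u\le v$ a.e.\
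in $\OT$.
\end{prop}

\section{The construction and convergence}\label{sec:constr}

\subsubsection*{Step 1. Regularized problem}

For $n\in\N$ let $J_n(x,\cdot)$ be the inverse of
$\zeta\mapsto\zeta+\frac1nA(x,\zeta)$, which exists by
Theorem~\ref{theo:classical}(i). Put
\[A_n(x,\xi)=A(x,J_n(x,\xi))+\tfrac1n\xi,\qquad f_n=T_n(f),\qquad u_{0,n}=T_n(u_0).\]

\begin{prop}\label{prop:reg}
There is $u_n\in L^2(0,T;H^1_0(\Omega))$ such that $F_n=A_n(x,\nabla u_n)$ is
square integrable and
\begin{equation}\label{ren:n}
-\iOT(H(u_n)-H(u_{0,n}))\,\partial_t\vp+\iOT F_n\cdot\nabla(h(u_n)\vp)
=\iOT f_nh(u_n)\vp .
\end{equation}
Here $h\in C^1(\R)$ has a compactly supported derivative, and either $\vp\in\cD$,
or $h(0)=0$ and $\vp=\vp(t)$ is Lipschitz with $\vp(T)=0$.
\end{prop}

\begin{proof}
The map $J_n(\cdot,\xi)$ is measurable, because $J_n(x,\xi)$ lies in a closed ball
$B$ exactly when
$\inf_{\zeta\in B\cap\mathbb Q^N}|\zeta+\frac1nA(x,\zeta)-\xi|=0$. If
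$\zeta=J_n(x,\xi)$ and $\zeta'=J_n(x,\xi')$, then (A3) gives
\[(A(x,\zeta)-A(x,\zeta'))\cdot(\xi-\xi')\ge\tfrac1n|A(x,\zeta)-A(x,\zeta')|^2.\]
So $A(x,J_n(x,\cdot))$ is monotone and $n$-Lipschitz. It vanishes at $0$, since
$A(x,0)=0$ by Lemma~\ref{lem:basic}(i). Theorem~\ref{theo:classical}(ii), applied
to $A_n$, gives $u_n$ such that $(u_n,u_{0,n},F_n,f_n)$ satisfies~\eqref{defect}
with $\ve=0$. Now use Lemma~\ref{lem:chain} for the $N$-function $|\xi|^2$, which
trivially satisfies (M).
\end{proof}

We write $\zeta_n=J_n(x,\nabla u_n)$, $\sigma_n=A(x,\zeta_n)$ and
$e_n=F_n\cdot\nabla u_n$. Then
\begin{equation}\label{yosida}
\nabla u_n=\zeta_n+\tfrac1n\sigma_n,\qquad F_n=\sigma_n+\tfrac1n\nabla u_n,
\end{equation}
so $e_n=\sigma_n\cdot\zeta_n+\frac1n(|\sigma_n|^2+|\nabla u_n|^2)$. By (A2),
\begin{equation}\label{coerc}
e_n\ge\sigma_n\cdot\zeta_n\ge c_A\big(M(x,\zeta_n)+M^*(x,\sigma_n)\big)\ge0 .
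\end{equation}

\subsubsection*{Step 2. A priori estimates and controlled radiation}

\begin{prop}\label{prop:apriori}
The sequence $\{u_n\}$ is bounded in $L^1(\OT)$, and
\begin{equation}\label{apriori}
\sup_n\int_{\{|u_n|<l\}}e_n<\infty\quad\text{for each }l,\qquad
\ve_l:=\sup_n\int_{\{l<|u_n|<l+1\}}e_n\xrightarrow[l\to\infty]{}0 .
\end{equation}
\end{prop}

\begin{proof}
For $h(0)=0$ and $\vp(t)=\min\{1,(T-t)/r\}$ with $0<r\le T$,
identity~\eqref{ren:n} reads
\begin{equation}\label{energy:n}
\frac1r\int_{T-r}^T\iO H(u_n)+\iOT\vp\,h'(u_n)e_n=\iO H(u_{0,n})+\iOT f_nh(u_n)\vp .
\end{equation}
If $h$ is nondecreasing, both terms on the left are nonnegative, and the right-hand
side is at most $\iO|u_0h(u_0)|+\iOT|fh(u_n)|$.

The choice $h=S_1$, $r=T$ gives the $L^1$-bound, since then $H(s)\ge|s|-1$. The
choice $h=S_l$, $r\to0$ gives the first claim in~\eqref{apriori}. Finally,
$h=S_{l+1}-S_{l-1}$ is nondecreasing, vanishes on $[1-l,l-1]$, and satisfies
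$|h|\le2$ and $h'(s)=1$ for $l\le|s|\le l+1$. Letting $r\to0$ we get
\[\ve_l\le2\int_{\{|u_0|>l-1\}}|u_0|+2\sup_n\int_{\{|u_n|>l-1\}}|f| .\]
This tends to zero, because the $L^1$-bound gives $\sup_n|\{|u_n|>l-1\}|\to0$.
\end{proof}

\subsubsection*{Step 3. Almost everywhere limit and weak limits}

\begin{prop}\label{prop:conv}
There are $u\in L^1(\OT)$ and a measurable $\sigma:\OT\to\rn$, with
$T_k(u)\in\VTM$ and $\one_{\{|u|<k\}}\sigma\in L_{M^*}$ for all $k>0$, such that
along a subsequence $u_n\to u$ a.e.\ and, for every $l\in\N$,
\begin{equation}\label{weak}
\psi_l(u_n)\zeta_n\wto\psi_l(u)\nabla u,\qquad
\psi_l(u_n)\sigma_n\wto\psi_l(u)\sigma,\qquad
\psi_l(u_n)F_n\wto\psi_l(u)\sigma
\end{equation}
weakly in $L^1(\OT;\rn)$. Moreover,
\begin{equation}\label{tail}
c_A\int_{\{l<|u|<l+1\}}|\sigma\cdot\nabla u|\le\ve_l .
\end{equation}
\end{prop}

\begin{proof}
Fix $l$. By~\eqref{coerc}, \eqref{apriori} and Lemma~\ref{lem:basic}(ii), the
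sequences $\psi_l(u_n)\zeta_n$ and $\psi_l(u_n)\sigma_n$ are relatively weakly
compact in $L^1$. By~\eqref{yosida} they differ by $O(1/n)$ in $L^1$ from
$\nabla S_l(u_n)$ and $\psi_l(u_n)F_n$, respectively. In particular $S_l(u_n)$ is
bounded in $L^1(0,T;W^{1,1}_0(\Omega))$. By~\eqref{ren:n} with $h=\psi_l$,
\[\partial_tS_l(u_n)=\dv(\psi_l(u_n)F_n)+\psi_l(u_n)f_n-\psi_l'(u_n)e_n .\]
The right-hand side is bounded in $L^1(0,T;H^{-N-1}(\Omega))$, as
$H_0^{N+1}(\Omega)\subset C^1(\overline\Omega)$. By
Theorem~\ref{theo:classical}(iii) for the spaces
$W^{1,1}_0\subset L^1\subset H^{-N-1}$, the sequence $S_l(u_n)$ is relatively
compact in $L^1(\OT)$.

Choose a diagonal subsequence along which, for every $l$, $S_l(u_n)$ converges a.e.\
and both $\psi_l(u_n)\zeta_n$ and $\psi_l(u_n)\sigma_n$ converge weakly in $L^1$.
Since $S_l$ is nondecreasing and is the identity on $[-l,l]$, the sequence $u_n$ has
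an a.e.\ limit $u$ with values in $[-\infty,\infty]$. Fatou's lemma gives
$u\in L^1(\OT)$.

The space $L^1(0,T;W^{1,1}_0(\Omega))$ is closed under weak $L^1$-convergence of
functions and their gradients. Hence it contains $S_l(u)$, and also
$T_k(u)=T_k(S_l(u))$ for $k\le l$, and the first limit in~\eqref{weak} is
$\nabla S_l(u)=\psi_l(u)\nabla u$. Let $\sigma^l$ be the weak limit of
$\psi_l(u_n)\sigma_n$. For $m>l$ we have $\psi_l=\psi_l\psi_m$, so
$\sigma^l=\psi_l(u)\sigma^m$ by Lemma~\ref{lem:basic}(iii). We may therefore define
$\sigma=\sigma^m$ on $\{|u|\le m\}$, and then $\sigma^l=\psi_l(u)\sigma$. This
proves~\eqref{weak}.

Let $I\subset\R$ be open and bounded, $E=\{u\in I\}$ and $E_n=E\cap\{u_n\in I\}$.
Then $\one_{E_n}\to\one_E$ a.e. By~\eqref{weak} with $l$ large and
Lemma~\ref{lem:basic}(iii), $\one_{E_n}\zeta_n\wto\one_E\nabla u$ and
$\one_{E_n}\sigma_n\wto\one_E\sigma$. Lower semicontinuity and~\eqref{coerc} yield
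\[c_A\int_{\{u\in I\}}\big(M(x,\nabla u)+M^*(x,\sigma)\big)
\le\sup_n\int_{\{u_n\in I\}}e_n .\]
For $I=(-k,k)$ this gives $\nabla T_k(u)\in L_M$ and
$\one_{\{|u|<k\}}\sigma\in L_{M^*}$. For $I=\{s:l<|s|<l+1\}$ it
gives~\eqref{tail}, by the Fenchel--Young inequality~\eqref{FY}.
\end{proof}

\subsubsection*{Step 4. Renormalization of the limit equation}

\begin{prop}\label{prop:limit}
The identity
\begin{equation}\label{ren}
-\iOT(H(u)-H(u_0))\,\partial_t\vp+\iOT\sigma\cdot\nabla(h(u)\vp)=\iOT fh(u)\vp
\end{equation}
holds in each of the following cases:
\begin{itemize}
\item[(a)] $h\in C^1_c(\R)$ and $\vp\in\cT$;
\item[(b)] $h=S_k$ with $k\in\N$, and $\vp=1-t/T$.
\end{itemize}
\end{prop}

\begin{proof}
For $\vp\in\cD$, identity~\eqref{ren:n} with $h=\psi_l$ gives
\begin{multline*}
\Big|\iOT\big[-(S_l(u_n)-S_l(u_{0,n}))\,\partial_t\vp
+\psi_l(u_n)F_n\cdot\nabla\vp-\psi_l(u_n)f_n\vp\big]\Big|\\
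=\Big|\iOT\psi_l'(u_n)e_n\vp\Big|\le2\ve_l\|\vp\|_\infty .
\end{multline*}
Let $n\to\infty$ in the first line, using~\eqref{weak} and dominated convergence.
We find that
\[\big(S_l(u),\,S_l(u_0),\,\psi_l(u)\sigma,\,\psi_l(u)f\big)
\quad\text{has defect at most }2\ve_l .\]
Apply Lemma~\ref{lem:chain} to this quadruple, with $h,\vp$ as in (a) or (b) and
with $l$ so large that $\supp h'\subset(-l,l)$. Then $h(S_l(u))=h(u)$, and in both
cases $\nabla(h(u)\vp)=0$ a.e.\ on $\{|u|\ge l\}$. Therefore
\[\Big|\iOT\big[-\big(H(S_l(u))-H(S_l(u_0))\big)\partial_t\vp
+\sigma\cdot\nabla(h(u)\vp)-\psi_l(u)fh(u)\vp\big]\Big|
\le2\ve_l\|h\|_\infty\|\vp\|_\infty .\]
Since $H$ is Lipschitz and $u,u_0$ are integrable, dominated convergence
gives~\eqref{ren} as $l\to\infty$.
\end{proof}

\subsubsection*{Step 5. Identification of the flux}

\begin{prop}\label{prop:flux}
We have $\sigma=A(x,\nabla u)$ a.e.\ in $\OT$.
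\end{prop}

\begin{proof}
Take $h=S_k$ and $\vp=1-t/T$, and set $\omega_n=\vp\,\psi_k(u_n)$,
$\omega=\vp\,\psi_k(u)$. We use~\eqref{energy:n} with $r=T$, Fatou's lemma for
$H(u_n)\ge0$, and then Proposition~\ref{prop:limit}(b):
\[\limsup_{n\to\infty}\iOT\omega_ne_n
\le\iO H(u_0)+\iOT fh(u)\vp-\frac1T\iOT H(u)=\iOT\omega\,\sigma\cdot\nabla u .\]
Let $\eta\in L^\infty(\OT;\rn)$, so that $A(x,\eta)$ is bounded by
Lemma~\ref{lem:basic}(i). By~\eqref{coerc} and (A3),
\[e_n-\sigma_n\cdot\eta-A(x,\eta)\cdot(\zeta_n-\eta)
\ge(\sigma_n-A(x,\eta))\cdot(\zeta_n-\eta)\ge0 .\]
Multiply by $\omega_n$, integrate, and let $n\to\infty$ using~\eqref{weak}. This
gives
\[\iOT\omega\,(\sigma-A(x,\eta))\cdot(\nabla u-\eta)\ge0 .\]
Given $\xi\in\mathbb Q^N$ and a measurable $E\subset\OT$, choose $\eta=\xi$ on $E$
and $\eta=\one_{\{|\nabla u|\le j\}}\nabla u$ elsewhere. Outside $E$ the integrand
is $\one_{\{|\nabla u|>j\}}\,\omega\,\sigma\cdot\nabla u$, which tends to $0$ in
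$L^1$ as $j\to\infty$. So the integral over $E$ is nonnegative. As $E$ and $k$ are
arbitrary, at almost every point of $\OT$ we have
\[(\sigma-A(x,\xi))\cdot(\nabla u-\xi)\ge0\]
for all $\xi\in\mathbb Q^N$, and by continuity for all $\xi\in\rn$. Taking
$\xi=\nabla u-sz$ and $s\searrow0$, we get $(\sigma-A(x,\nabla u))\cdot z\ge0$ for
every $z\in\rn$, which is the claim.
\end{proof}

\section{The proof of existence and uniqueness}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $u$ be given by Proposition~\ref{prop:conv}. By Proposition~\ref{prop:flux},
$A(x,\nabla u)=\sigma$, and hence $A(x,\nabla T_k(u))=\one_{\{|u|<k\}}\sigma$. Thus
(R1) is contained in Proposition~\ref{prop:conv}, (R2) in
Proposition~\ref{prop:limit}(a), and (R3) follows from~\eqref{tail}
and~\eqref{apriori}. Two renormalized solutions with the same data coincide by
Proposition~\ref{prop:comp}.
\end{proof}

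\appendix
\section*{Appendices}

\section{Basics}

\begin{defi}\label{def:N}
An \emph{$N$-function} is a function $M:\Omega\times\rn\to[0,\infty)$, measurable
in $x$, convex and even in $\xi$, with $M(x,0)=0$ and $\inf_xM(x,\xi)>0$ for
$\xi\ne0$, such that $M(x,\xi)/|\xi|$ tends to $0$ as $\xi\to0$ and to $\infty$ as
$|\xi|\to\infty$, essentially uniformly in $x$. Its conjugate is
$M^*(x,\eta)=\sup_\xi(\xi\cdot\eta-M(x,\xi))$, so that
\begin{equation}\label{FY}
|\xi\cdot\eta|\le M(x,\xi)+M^*(x,\eta).
\end{equation}
\end{defi}

\begin{lem}\label{lem:basic}\leavevmode
\begin{itemize}
\item[(i)] $M$ and $A$ are bounded for bounded $\xi$, essentially uniformly in $x$,
and $A(x,0)=0$.
\item[(ii)] The functional $Z\mapsto\iOT M(x,Z)$ is weakly lower semicontinuous on
$L^1(\OT;\rn)$, and its sublevel sets are weakly compact. The same holds for $M^*$.
\item[(iii)] If $Z_n\wto Z$ in $L^1$ and uniformly bounded functions $g_n$ converge
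a.e.\ to $g$, then $g_nZ_n\wto gZ$ in $L^1$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Use~\eqref{M} for one small $\delta$. The finitely many functions $\Mss$ are
finite and convex, hence locally bounded, so $M(x,\xi)\le m(R)<\infty$ for
$|\xi|\le R$. Consequently $M^*(x,\eta)\ge R|\eta|-m(R)$ for every $R$. Inserting
this in (A2) with $R=(1+|\xi|)/c_A$ gives $|A(x,\xi)|\le c_Am(R)$. Letting
$s\searrow0$ in $A(x,sz)\cdot z\ge0$ gives $A(x,0)=0$.

(ii) Both functionals are convex, and strongly lower semicontinuous by Fatou's
lemma. Both integrands are superlinear uniformly in $x$, in the case of $M^*$ by the
bound just obtained. So the sublevel sets are uniformly integrable and the
Dunford--Pettis theorem applies.

(iii) Egorov's theorem and the uniform integrability of $\{Z_n\}$ give
$(g_n-g)Z_n\to0$ in $L^1$.
\end{proof}

For $v\in L^1(\OT)$, extended by zero to $t\notin(0,T)$, the Steklov averages are
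\[R_\tau v(t)=\frac1\tau\int_{t-\tau}^tv(s)\,ds,\qquad
R^*_\tau v(t)=\frac1\tau\int_t^{t+\tau}v(s)\,ds .\]
They are contractions in $L^1(\OT)$ and $L^\infty(\OT)$ and tend strongly to the
identity in $L^1(\OT)$. Hence $v_\tau\to v$ in $L^1$ implies $R_\tau v_\tau\to v$
and $R^*_\tau v_\tau\to v$ in $L^1$.

\begin{lem}\label{lem:mod}\leavevmode
\begin{itemize}
\item[(i)] Uniformly bounded fields that converge in measure converge modularly.
Modular convergence is preserved by sums, and by multiplication by uniformly bounded
scalar functions converging in measure.
\item[(ii)] If $Z_j\mto Z$ and $F\in L_{M^*}$, then
$\iOT F\cdot Z_j\to\iOT F\cdot Z$.
\item[(iii)] If $Z_\tau\mto Z$, then $R_\tau Z_\tau\mto Z$ and
$R_\tau^*Z_\tau\mto Z$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) holds because $M(x,\cdot)$ is convex, even, and locally bounded uniformly
in $x$. Part (ii) follows from Vitali's theorem and the bound
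$|F\cdot Z_j|\le\lambda^2\big(M^*(x,F/\lambda)+M(x,Z_j/\lambda)\big)$ with $\lambda$
large. In (iii), the functions $G_\tau=M(x,Z_\tau/\lambda)$ converge in $L^1$ by
Vitali's theorem. Since $M$ does not depend on $t$, Jensen's inequality gives
$M(x,R_\tau Z_\tau/\lambda)\le R_\tau G_\tau$. The right-hand side converges in
$L^1$, so it is uniformly integrable. The same applies to $R^*_\tau$.
\end{proof}

\begin{theo}[Classical results]\label{theo:classical}\leavevmode
\begin{itemize}
\item[(i)] {\rm(Minty; see \cite[Chapter~II]{Brezis}.)} If $G:\rn\to\rn$ is
continuous and monotone, then $\zeta\mapsto\zeta+G(\zeta)$ is a bijection of $\rn$.
\item[(ii)] {\rm(Lions \cite[Chapter~2, Th\'eor\`eme~1.2]{Lions}.)} Let
$G:\Omega\times\rn\to\rn$ be a Carath\'eodory function, monotone in $\xi$, with
$|G(x,\xi)|\le C|\xi|$ and $G(x,\xi)\cdot\xi\ge|\xi|^2/C$. For $g\in L^2(\OT)$ and
$w_0\in L^2(\Omega)$ there is
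$w\in L^2(0,T;H^1_0(\Omega))\cap C([0,T];L^2(\Omega))$ such that $w(0)=w_0$ and
$\partial_tw-\dv G(x,\nabla w)=g$ in $L^2(0,T;H^{-1}(\Omega))$.
\item[(iii)] {\rm(Aubin--Lions--Simon \cite[Corollary~4]{Simon}.)} Let
$X\subset B\subset Y$ be continuously embedded Banach spaces, the first embedding
being compact. A bounded sequence in $L^1(0,T;X)$ whose time derivatives are bounded
in $L^1(0,T;Y)$ is relatively compact in $L^1(0,T;B)$.
\end{itemize}
\end{theo}

\section{Approximation}\label{app:approx}

\begin{proof}[Proof of Theorem~\ref{theo:approx}]
\textbf{The mollifiers.} There are $\kappa>0$, finitely many nonnegative
$\theta_i\in C_c^\infty(\rn)$ with $\sum_i\theta_i=1$ on $\overline\Omega$, and
balls $B_i\subset B(0,1)$ such that for small $\delta$
\begin{equation}\label{cone}
x\in\supp\theta_i,\quad\dist(x,\partial\Omega)\le\kappa\delta
\qquad\Longrightarrow\qquad(x+\delta B_i)\cap\Omega=\emptyset .
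\end{equation}
Indeed, take a partition of unity subordinate to $\Omega$ and finitely many boundary
charts. If $\supp\theta_i\subset\Omega$, any ball will do. In a boundary chart,
after a rotation, $\Omega$ is given by $d(x):=x_N-\gamma(x')<0$, where $d$ is
$\Lambda$-Lipschitz and $\Lambda\ge1$ is common to all charts. Let
$\kappa=1/(4\Lambda)$ and let $B_i$ have centre $(0,\dots,0,\frac12)$ and radius
$\kappa$. For $x$ as in~\eqref{cone} and $y\in B_i$ we get
$d(x+\delta y)\ge\delta/2-2\Lambda\kappa\delta=0$, as required.

Choose nonnegative $\rho_i\in C_c^\infty((1,2)\times B_i)$ with integral $1$. For
$v$ extended by zero outside $\OT$, put
\[K^i_\delta v(t,x)=\int_{\R^{N+1}}\rho_i(s,y)\,v(t+\delta s,x+\delta y)\,ds\,dy,
\qquad\text{and let}\qquad\vp_\delta=\sum_i\theta_iK^i_\delta\vp .\]
The function $\vp_\delta$ is smooth. It vanishes for $t\ge T-\delta$ and,
by~\eqref{cone}, near $\partial\Omega$, so $\vp_\delta\in\cD$. Since $\vp$ vanishes
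at $t=T$ and on $\partial\Omega$, on $\OT$ we have
$\partial_tK^i_\delta\vp=K^i_\delta\partial_t\vp$ and
$\nabla K^i_\delta\vp=K^i_\delta\nabla\vp$. The operators $K^i_\delta$ are
contractions in $L^\infty$ and tend strongly to the identity in $L^1$. This proves
the claims on $\vp_\delta$ and $\partial_t\vp_\delta$.

\medskip

\textbf{Modular convergence.} Multiplying $\vp$ by a positive constant, we may
assume that $G=M(x,\nabla\vp)\in L^1(\OT)$. Differentiation of the kernel gives
$|K^i_\delta\nabla\vp|\le L/\delta$ with $L>0$ independent of $\delta$, because
$\vp$ is bounded. As $(L/\delta)^{-a/\log(3\delta\sqrt N)}\to\exp(a)$ when
$\delta\to0$, the factor in front of $\Mss$ in~\eqref{M} is at most a constant $C$
for $|\xi|\le L/\delta$ and small $\delta$. If $x\in Q_j^\delta\cap\Omega$, then
$x+\delta B_i\subset\widetilde Q_j^\delta$. Hence~\eqref{M} and Jensen's inequality
give, at $(t,x)$,
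\[M(x,K^i_\delta\nabla\vp)\le C\,\Mss(K^i_\delta\nabla\vp)
\le C\,K^i_\delta\big[\Mss(\nabla\vp)\big]\le C\,K^i_\delta G .\]
In the last step we used $\Mss\le M(y,\cdot)$ for
$y\in\widetilde Q_j^\delta\cap\Omega$, and $\Mss(0)=0$ at points outside $\OT$. The
functions $K^i_\delta G$ converge in $L^1$, so they are uniformly integrable, and
$K^i_\delta\nabla\vp\mto\nabla\vp$. By Lemma~\ref{lem:mod}(i),
\[\nabla\vp_\delta=\sum_i\big(\theta_iK^i_\delta\nabla\vp
+(K^i_\delta\vp)\nabla\theta_i\big)\mto
\sum_i(\theta_i\nabla\vp+\vp\nabla\theta_i)=\nabla\vp .\qedhere\]
\end{proof}

\section{Weak formulation}\label{app:chain}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Replacing $w_0$ by $z\in C_c^\infty(\Omega)$ changes the integral
in~\eqref{defect} by $\iO(w_0-z)\vp(0,\cdot)$, so it increases the defect by at most
$\|w_0-z\|_{L^1(\Omega)}$. The left-hand side of~\eqref{chain} is continuous in
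$w_0\in L^1(\Omega)$, because $H$ is Lipschitz. It therefore suffices to treat
$w_0\in C_c^\infty(\Omega)$. By Theorem~\ref{theo:approx} and
Lemma~\ref{lem:mod}(ii), inequality~\eqref{defect} extends to all test functions
in $\cT$.

Define on $\OT$
\[w_\tau=w_0+R_\tau(w-w_0),\qquad\eta_\tau=h(w_\tau)\vp,\qquad
\phi_\tau=R_\tau^*\eta_\tau .\]
Then $w_\tau\in\VTM$. Under either assumption on $h$ and $\vp$, one factor of
$\eta_\tau$ vanishes on $\partial\Omega$, so $\eta_\tau\in\VTM\cap L^\infty(\OT)$.
Thus $\phi_\tau\in\cT$ and $\|\phi_\tau\|_\infty\le\|h\|_\infty\|\vp\|_\infty$.

For a.e.\ $x$ the function $w_\tau(\cdot,x)$ is absolutely continuous, with
$w_\tau(0,x)=w_0(x)$. Moreover, $\partial_t\phi_\tau$ is the forward difference
quotient of $\eta_\tau$, and $\partial_tw_\tau$ is the backward difference quotient
of $w-w_0$, both functions being extended by zero. A shift of the time variable and
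an integration by parts, using $\vp(T)=0$, give
\[-\iOT(w-w_0)\,\partial_t\phi_\tau=\iOT\vp\,h(w_\tau)\,\partial_tw_\tau
=-\iOT(H(w_\tau)-H(w_0))\,\partial_t\vp .\]
So~\eqref{defect}, tested with $\phi_\tau$, becomes
\[\Big|\iOT\big[-(H(w_\tau)-H(w_0))\,\partial_t\vp+F\cdot\nabla\phi_\tau
-g\phi_\tau\big]\Big|\le\ve\|h\|_\infty\|\vp\|_\infty .\]
Let $\tau\to0$. Then $w_\tau\to w$ in $L^1$, and the uniformly bounded functions
$\phi_\tau$ tend to $h(w)\vp$ in $L^1$. This handles the first and the last term.
Parts (i) and (iii) of Lemma~\ref{lem:mod} give in turn $\nabla w_\tau\mto\nabla w$,
\[\nabla\eta_\tau=\vp\,h'(w_\tau)\nabla w_\tau+h(w_\tau)\nabla\vp
\mto\nabla(h(w)\vp),\qquad
\nabla\phi_\tau=R^*_\tau\nabla\eta_\tau\mto\nabla(h(w)\vp).\]
By Lemma~\ref{lem:mod}(ii) the middle term converges too, and~\eqref{chain} follows.
\end{proof}

\section{Comparison principle}\label{app:comp}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
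Write $A_u=A(x,\nabla u)$ and $A_v=A(x,\nabla v)$. For $l\ge1$ put
\begin{gather*}
w_l=S_l(u)-S_l(v),\qquad w_{0,l}=S_l(u_0)-S_l(v_0)\le0,\\
G_l=\psi_l(u)A_u-\psi_l(v)A_v,\qquad g_l=\psi_l(u)f-\psi_l(v)g,\\
r_l=\one_{\{l-1<|u|<l+1\}}\,A_u\cdot\nabla u+\one_{\{l-1<|v|<l+1\}}\,A_v\cdot\nabla v\ge0 .
\end{gather*}
Gradients vanish a.e.\ on level sets, so (R3) gives $\iOT r_l\to0$. Subtracting the
identities (R2) for $u$ and $v$ with $h=\psi_l$ and $\vp\in\cD$, we see that
$(w_l,w_{0,l},G_l,g_l)$ has defect at most $2\iOT r_l$.

We claim that
\begin{equation}\label{almost}
G_l\cdot\nabla w_l\ge-r_l/c_A\qquad\text{a.e.\ on }\{|w_l|<1\}.
\end{equation}
Where $|u|,|v|\le l$, the left-hand side is nonnegative by (A3). If $|u|>l$ and
$|w_l|<1$, then $|v|\ge|S_l(v)|>|S_l(u)|-1\ge l-1$, and the same holds with $u$ and
$v$ exchanged. So at the remaining points both $|u|$ and $|v|$ exceed $l-1$. There
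we drop the two nonnegative terms of the product and use~\eqref{FY} and (A2):
\begin{align*}
G_l\cdot\nabla w_l&\ge-\psi_l(u)\psi_l(v)\,(A_u\cdot\nabla v+A_v\cdot\nabla u)\\
&\ge-\frac1{c_A}\,\psi_l(u)\psi_l(v)\,(A_u\cdot\nabla u+A_v\cdot\nabla v)
\ge-\frac{r_l}{c_A}.
\end{align*}

Fix a nondecreasing $h\in C^1(\R)$ with $h=0$ on $(-\infty,0]$, $h>0$ on
$(0,\infty)$ and $h=1$ on $[1,\infty)$. Apply Lemma~\ref{lem:chain} with
$\vp=1-t/T$. Since $H(w_{0,l})=0$ and $h'(w_l)$ vanishes outside $\{|w_l|<1\}$,
inequality~\eqref{almost} gives
\[\frac1T\iOT H(w_l)\le\iOT g_l\,h(w_l)\vp
+\Big(2+\frac{\|h'\|_\infty}{c_A}\Big)\iOT r_l .\]
As $l\to\infty$, dominated convergence yields
\[\frac1T\iOT H(u-v)\le\iOT(f-g)\,h(u-v)\vp\le0 .\]
Since $H\ge0$ and $H>0$ on $(0,\infty)$, we conclude that $u\le v$ a.e.
\end{proof}

\end{document}
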